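\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}
\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}

\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Commuting commutators in profinite groups]{Commuting commutators and
local finiteness in profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detomi, Morigi and Shumyatsky showed that the derived subgroup of a profinite
group is locally finite provided that every pronilpotent subgroup generated by
commutators is periodic. We give a short proof, which is elementary apart from
the local finiteness of periodic profinite groups.
\end{abstract}

\maketitle

\section{Introduction}

The commutators of a group $G$ are the elements $[x,y]=x^{-1}y^{-1}xy$ with
$x,y\in G$, and they generate the derived subgroup $G'$. Since a product of
commutators need not be a commutator, it is often hard to turn information
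about commutators into information about $G'$.

One tool for doing so is the Focal Subgroup Theorem. It shows that, for a finite
group $G$, the Sylow subgroups of $G'$ are generated by commutators. This
remains true for profinite groups, that is, for inverse limits of finite groups.
We refer to \cite{RZ} for their basic theory, including Sylow's theorems and the
Frattini argument. Subgroups of profinite groups are always taken to be closed,
and generation is topological. A restriction on the pronilpotent subgroups
generated by commutators therefore controls $G'$ one prime at a time, and the
difficulty lies in the interaction of different primes.

This note gives a new proof of the following result of Detomi, Morigi and
Shumyatsky \cite{DMS}.

\begin{thm}\label{main}
Suppose that $G$ is a profinite group and that every pronilpotent subgroup of
$G$ generated by commutators is periodic. Then the derived subgroup $G'$ is
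locally finite.
\end{thm}

Here \emph{periodic} means that all elements have finite order, and
\emph{locally finite} means that every finite subset generates a finite
subgroup. Herfort proved that a periodic profinite group involves only finitely
many primes \cite{He1}, and later that a profinite group involving infinitely
many primes has a procyclic subgroup with the same property \cite{He2}. By the
work of Wilson \cite{W} and Zelmanov \cite{Z}, periodic profinite groups are
locally finite. This fact is itself an easy consequence of Theorem \ref{main},
and we use it, as does \cite{DMS}. A recent preprint of Peng and Yang \cite{PY},
which we do not need, shows that these groups even have finite exponent.

The proof in \cite{DMS} first treats prosoluble groups and then proceeds by
induction along a characteristic series. In addition to the Wilson--Zelmanov
theorem, it calls on two structure theorems from \cite{W}, Thompson's bound for
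the Fitting height \cite{T}, the Feit--Thompson theorem \cite{FT}, the solution
of Ore's conjecture \cite{LOST} and a theorem of Mann \cite{M}. Khukhro and
Shumyatsky \cite{KS} extended Theorem \ref{main} to all multilinear commutator
words by means of bounds for the $p$-length and the non-$p$-soluble length. We
consider only the word $[x,y]$.

Our argument invokes none of these additional results and needs no separate
treatment of the prosoluble case. We show directly that $G'$ involves finitely
many primes. If it did not, the Frattini argument and compactness would give an
infinite sequence of finite abelian subgroups, each normalizing the later ones
and containing a nontrivial commutator. From such a sequence we extract
infinitely many commuting nontrivial commutators of coprime orders, which is a
commutator analogue of Herfort's second theorem.

The reduction to the finiteness of the set of primes follows
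\cite[Lemmas 4 and 5]{DMS}. The idea of reaching a contradiction by passing
repeatedly to centralizers appears in \cite[Proposition 9]{DMS}, where it is
carried out in sections of $G$ and depends on Thompson's theorem. The Frattini
argument along a chain of open subgroups and fixed points of noncyclic abelian
groups are familiar tools; see for instance \cite[Section 4]{S}.

\section{Preliminary lemmas}

For a profinite group $K$, let $\pi(K)$ be the set of primes that divide the
order of some finite continuous quotient of $K$. As in \cite{DMS}, we write $\X$
for the class of profinite groups satisfying the hypothesis of
Theorem \ref{main}. When we say that a subgroup of $G$ contains a commutator, we
mean a commutator of elements of $G$, not necessarily of elements of the
subgroup.

We quote two theorems. The first is due to Wilson \cite{W} and
Zelmanov \cite{Z}.

\begin{thm}\label{WZ}
Periodic profinite groups are locally finite. In particular, a finitely
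generated periodic profinite group is finite.
\end{thm}

The second is the Focal Subgroup Theorem \cite[Theorem 7.3.4]{G} in its
profinite form \cite[Theorem 4.4]{GRS}.

\begin{thm}\label{focal}
If $P$ is a Sylow $p$-subgroup of a profinite group $K$, then the Sylow
$p$-subgroup $P\cap K'$ of $K'$ is generated by commutators of elements of $K$.
\end{thm}

We also record some standard facts about abelian groups.

\begin{lem}\label{action}
Let $V$ and $D$ be finite abelian subgroups of a group. Suppose that their
orders are coprime and that $D$ normalizes $V$.
\begin{enumerate}
\item[(a)] For $x\in D$, the subgroup $[V,x]$ consists of the commutators
$[v,x]$ with $v\in V$. It is normalized by $D$, and $[[V,x],x]=[V,x]$.
\item[(b)] If $V\neq1$ and $D$ is not cyclic, then $C_V(d)\neq1$ for some
nontrivial $d\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $v\mapsto[v,x]$ is an endomorphism of $V$ that commutes with the
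action of $D$, and $[V,x]$ is its image. For the last assertion, apply this map
to the decomposition $V=C_V(x)\times[V,x]$, which holds by coprimality
\cite[Theorem 5.2.3]{G}.

(b) Let $W$ be a minimal nontrivial $D$-invariant subgroup of $V$. By Schur's
lemma, $D/C_D(W)$ embeds in the multiplicative group of a finite field, so it is
cyclic. Hence $C_D(W)\neq1$.
\end{proof}

\section{Proof of the main theorem}

By a \emph{tower} in a group $G$ we mean an infinite sequence $A_1,A_2,\dots$ of
finite abelian subgroups of pairwise coprime orders such that $A_i$ normalizes
$A_j$ whenever $i<j$, and every $A_i$ contains a nontrivial commutator.

\begin{prop}\label{tower}
If $G\in\X$ and $\pi(G')$ is infinite, then $G$ has a tower.
\end{prop}

\begin{proof}
Put $N_0=G$. For $j=1,2,\dots$ in turn, choose a prime $p_j\in\pi(G')$ that does
not divide $|G:N_{j-1}|$, and then an open normal subgroup $N_j\le N_{j-1}$ of
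$G$ such that $p_j$ divides $|(G/N_j)'|$. The primes $p_j$ are distinct.

Given elements $c_1,c_2,\dots$ of $G$, set $L_0=1$ and
\[
L_j=\langle c_1,\dots,c_j\rangle,\qquad
P_j=\langle\, c_j^{\,g}\mid g\in L_{j-1}\,\rangle .
\]
Call $(c_1,\dots,c_n)$ \emph{admissible} if, for every $j\le n$, the element
$c_j$ is a commutator lying outside $N_j$ and $P_j$ is a pro-$p_j$ group.

We claim that every subgroup $K$ with $KN_n=G$ contains an admissible $n$-tuple.
For $n=0$ there is nothing to prove. Let $n\ge1$, and let $P$ be a Sylow
$p_n$-subgroup of $K$. Since $K'$ maps onto $(G/N_n)'$, its Sylow subgroup
$P\cap K'$ is not contained in $N_n$. By Theorem \ref{focal}, $P$ contains a
commutator $c_n\notin N_n$. As $p_n$ does not divide $|G:N_{n-1}|$, we have
$P\le K\cap N_{n-1}$. The Frattini argument gives $K=N_K(P)(K\cap N_{n-1})$, and
so $N_K(P)N_{n-1}=G$. By induction, $N_K(P)$ contains an admissible tuple
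$(c_1,\dots,c_{n-1})$. Then $P_n\le P$, so $(c_1,\dots,c_n)$ is admissible, as
claimed.

Admissibility is a closed condition. Indeed, the set of commutators is closed,
being a continuous image of $G\times G$, and $G\setminus N_j$ is closed.
Moreover, $P_j$ is pro-$p_j$ if and only if $P_jM/M$ is a $p_j$-group for every
open normal subgroup $M$ of $G$, and for a given $M$ this depends only on the
cosets $c_1M,\dots,c_jM$. Thus the sequences whose first $n$ terms are
admissible form, for $n=1,2,\dots$, a descending chain of nonempty closed
subsets of the compact space $G^{\mathbb N}$. Fix a sequence $c_1,c_2,\dots$ in
their intersection.

If $L_{j-1}$ is finite, then $P_j$ is a pro-$p_j$ group generated by finitely
many commutators. It is periodic because $G\in\X$, and hence finite by
Theorem \ref{WZ}. Then $L_j=P_jL_{j-1}$ is finite as well. By induction, every
$P_j$ is a nontrivial finite $p_j$-group.

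Let $A_j$ be the last nontrivial term of the derived series of $P_j$. This is an
abelian $p_j$-group. It contains a nontrivial commutator, since it is either
$P_j$ itself or the derived subgroup of a nonabelian subgroup. For $i<j$, the
subgroup $A_i\le L_{j-1}$ normalizes $P_j$ and therefore $A_j$. So
$A_1,A_2,\dots$ is a tower.
\end{proof}

\begin{lem}\label{cent}
Let $A_1,A_2,\dots$ be a tower in a group $G$. Then some $A_i$ contains a
nontrivial commutator $d$ such that $C_{A_j}(d)$ contains a nontrivial
commutator for infinitely many $j$.
\end{lem}

\begin{proof}
Suppose not, so that the following holds.
\begin{itemize}
\item[$(*)$] If $x$ is a nontrivial commutator in some term of the tower, then
for all sufficiently large $j$ the centralizer $C_{A_j}(x)$ contains no
nontrivial commutator. In particular, $[A_j,x]\neq1$ for all such $j$.
\end{itemize}

We first find, in some term, a noncyclic subgroup $D$ consisting entirely of
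commutators. Take a nontrivial commutator $x\in A_1$ and an index $i>1$ with
$B=[A_i,x]\neq1$. By Lemma \ref{action}(a), $B$ consists of commutators, is
normalized by $x$, and satisfies $B=[B,x]$. If $B$ is not cyclic, put $D=B$.
Otherwise write $B=\langle y\rangle$, and use $(*)$ to choose $j>i$ with
\[
D=[A_j,y]=[A_j,B]\neq1 .
\]
Again $D$ consists of commutators, and $D=[D,y]$. Both $x$ and $B$ normalize
$D$, since they normalize $A_j$ and $B$. If $D$ were cyclic, its automorphism
group would be abelian, so $B=[B,x]$ would centralize $D$. This would give
$D=[D,y]=1$. Hence $D$ is not cyclic.

Now choose a term $A_k$, later than the one containing $D$, such that the
conclusion of $(*)$ holds in $A_k$ for each of the finitely many nontrivial
elements of $D$. Let $1\neq z\in D$ and put $V=[A_k,z]$. Then $V\neq1$, and by
Lemma \ref{action}(a) the subgroup $V$ consists of commutators and is normalized
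by $D$. By Lemma \ref{action}(b), some nontrivial $d\in D$ centralizes a
nontrivial element of $V$. That element is a commutator in $C_{A_k}(d)$,
contrary to the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G\in\X$, and suppose that $\pi(G')$ is infinite. Proposition \ref{tower}
provides a tower $A_1,A_2,\dots$. Let $d_1\in A_i$ be a commutator as in
Lemma \ref{cent}. Those subgroups $C_{A_j}(d_1)$, $j>i$, that contain a
nontrivial commutator again form a tower, because $C_{A_j}(d_1)$ normalizes
$C_{A_k}(d_1)$ for $j<k$. The terms of this new tower centralize $d_1$ and have
orders coprime to that of $d_1$. Apply Lemma \ref{cent} to it to obtain $d_2$,
and continue in the same way.

We obtain pairwise commuting nontrivial commutators $d_1,d_2,\dots$ of pairwise
coprime orders. The subgroup they generate is abelian, so it is the Cartesian
product of its Sylow subgroups. Infinitely many of these are nontrivial, and so
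the subgroup has an element of infinite order. This contradicts $G\in\X$.
Therefore $\pi(G')$ is finite.

By Theorem \ref{focal}, the Sylow subgroups of $G'$ are generated by
commutators, so they are periodic. For any $g\in G'$, the procyclic group
$\langle g\rangle$ is thus the product of finitely many Sylow subgroups, each of
them procyclic and periodic, hence finite. It follows that $G'$ is periodic, and
Theorem \ref{WZ} shows that it is locally finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DMS} E. Detomi, M. Morigi and P. Shumyatsky, Commutators and
pronilpotent subgroups in profinite groups, arXiv:1305.5351 (2013).

\bibitem{FT} W. Feit and J. G. Thompson, Solvability of groups of odd order,
\emph{Pacific J. Math.} \textbf{13} (1963), 775--1029.

\bibitem{GRS} A. L. Gilotti, L. Ribes and L. Serena, Fusion in profinite groups,
\emph{Ann. Mat. Pura Appl.} (4) \textbf{177} (1999), 349--362.

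\bibitem{G} D. Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York,
1980.

\bibitem{He1} W. Herfort, Compact torsion groups and finite exponent,
\emph{Arch. Math. (Basel)} \textbf{33} (1979), 404--410.

\bibitem{He2} W. Herfort, An arithmetic property of profinite groups,
\emph{Manuscripta Math.} \textbf{37} (1982), 11--17.

\bibitem{KS} E. I. Khukhro and P. Shumyatsky, Words and pronilpotent subgroups
in profinite groups, \emph{J. Aust. Math. Soc.} \textbf{97} (2014), 343--364;
arXiv:1312.2152.

\bibitem{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep, The Ore
conjecture, \emph{J. Eur. Math. Soc.} \textbf{12} (2010), 939--1008.

\bibitem{M} A. Mann, The exponents of central factor and commutator groups,
\emph{J. Group Theory} \textbf{10} (2007), 435--436.

\bibitem{PY} D. Peng and J. Yang, Finite exponent for periodic profinite groups,
arXiv:2612.17142 (2026).

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed.,
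Springer, Berlin, 2010.

\bibitem{S} P. Shumyatsky, Profinite groups in which many elements have prime
power order, arXiv:2001.01263 (2020).

\bibitem{T} J. G. Thompson, Automorphisms of solvable groups,
\emph{J. Algebra} \textbf{1} (1964), 259--267.

\bibitem{W} J. S. Wilson, On the structure of compact torsion groups,
\emph{Monatsh. Math.} \textbf{96} (1983), 57--66.

\bibitem{Z} E. I. Zelmanov, On periodic compact groups,
\emph{Israel J. Math.} \textbf{77} (1992), 83--95.

\end{thebibliography}

\end{document}
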